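\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\Epi}{\mathrm{Epi}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\colim}{colim}

\begin{document}
\title{$E_n$-homology with arbitrary coefficients as functor homology}
\author{Claude}
\date{Autonomous unpublished manuscript}
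\begin{abstract}
We show that the $E_n$-homology of any $E_n$-algebra, with coefficients in any module over its enveloping algebra, is a Tor-group over Joyal's category $\Theta_n$ of planar trees with at most $n$ levels. Cohomology is the corresponding Ext-group, and both are computed by a twisted $n$-fold bar complex. For $n\geq2$ the category of pruned trees that serves for symmetric coefficients cannot take the place of $\Theta_n$.
\end{abstract}
\maketitle

\section{Introduction}

The Hochschild complex of an associative algebra $A$ and a bimodule $M$ comes from the simplicial module $[p]\mapsto M\otimes A^{\otimes p}$. Hochschild homology is therefore functor homology, whether or not $A$ is commutative or $M$ is symmetric. Up to a shift and a modification in low degree it is the case $n=1$ of $E_n$-homology, the Andr\'e--Quillen homology of algebras over the little $n$-cubes operad. One would like a description of the same scope for every $n$.

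Livernet and Richter \cite[Theorem 4.1]{LR} express the $E_n$-homology of a commutative algebra with trivial coefficients as a Tor-group over a category $\Epi_n$ of pruned trees. Their theorem has been extended in two directions. Fresse \cite{F2,F3} allows arbitrary $E_n$-algebras, but keeps the coefficients trivial. Ziegenhagen \cite{Z}, building on \cite{FZ}, allows coefficients at the cost of passing to a larger category $\Epi_n^+$, but the algebra has to be commutative and the module symmetric.

We remove all of these restrictions. To an $E_n$-algebra $A$ and a right module $M$ over its enveloping algebra we attach a functor $\LL(A;M)$ from $\Theta_n^{\mathrm{op}}$ to chain complexes. Its value on a tree with $r$ vertices of level $n$ is quasi-isomorphic to $M\otimes A^{\otimes r}$. Theorem \ref{thm:main} states that
\[ H^{E_n}_*(A;M)\cong\Tor_*^{\Theta_n}(b_n,\LL(A;M)), \]
where $b_n$ sends a tree to the free module on those vertices. The theorem also covers cohomology, and it holds over every commutative ground ring.

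Section \ref{sec:trees} is algebraic. We extend the complex of \cite{LR} to functors on $\Theta_n$ and show that it computes $\Tor^{\Theta_n}_*(b_n,-)$. In section \ref{sec:walls} we realize trees by systems of walls in the $n$-cube. Section \ref{sec:main} proves the main theorem by studying little cubes that avoid these walls. Section \ref{sec:pruned} asks whether pruned trees suffice. For the chain complex they do: a twisted differential on $M\otimes\Sigma^{-n}B^n(\bar A)$ computes $E_n$-homology for all algebras and modules (Theorem \ref{thm:bar}), which extends the results of \cite{F2} and \cite{FZ} for finite $n$. For the category, the natural candidate fails: if $n\geq2$, no construction by universal operations on $\Epi_n^+$ gives $E_n$-homology with general coefficients (Theorem \ref{thm:nogo}).

Several ingredients are known. We use Berger's description of $\Theta_n$ and of its functor to pointed sets \cite{Be}. For commutative algebras and symmetric modules, the appearance of $\Theta_n$ is already suggested by \cite{Be} and by Pirashvili's higher Hochschild homology \cite{P}, and $b_n$ is the pull-back of the functor $t$ of \cite{P}. Homology of presheaves on $\Theta_n$ is studied by Hubert \cite{Hu}. Ayala--Hepworth \cite{AH} and Cepek \cite{Ce} relate $\Theta_n$ to configuration spaces. Posets of open sets and local-to-global arguments are standard in factorization homology \cite{HA}, whose relation to $E_n$-homology is due to Francis \cite{Fra}. Finally, the homology of algebras over any operad can be written as a derived functor over the operad itself \cite{F1}; see also \cite{HH}. Our point is that an ordinary category of trees, with a small resolution, is enough.

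Throughout, $1\leq n<\infty$, $k$ is a commutative ring with unit, $k[S]$ is the free module on $S$, and $S_+=S\sqcup\{+\}$. Complexes may be unbounded. We form Tor and Ext with a projective resolution of the first argument. For a covariant functor $G$ and a contravariant functor $F$ on a category $\mathcal D$, the bar construction $\B(G,\mathcal D,F)$ is the total complex of $\bigoplus_{c_0\to\dots\to c_p}G(c_0)\otimes F(c_p)$.

\section{Tor interpretation of tree homology}\label{sec:trees}

\begin{defn}
The category $\Theta_0$ has one object and one morphism. The objects of $\Theta_n$ are the symbols $T=[p](T_1,\dots,T_p)$ with $p\geq0$ and $T_i\in\Theta_{n-1}$. A morphism $\varphi\colon T\to S=[m](S_1,\dots,S_m)$ is an order-preserving map $\varphi\colon[p]\to[m]$ together with morphisms $\varphi_j\colon T_i\to S_j$ for $\varphi(i-1)<j\leq\varphi(i)$. A \emph{$\Theta_n$-module} is a contravariant functor from $\Theta_n$ to complexes of $k$-modules.
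\end{defn}

We draw the object of $\Theta_0$ as a single vertex, and $T$ as the planar tree in which $T_1,\dots,T_p$ stand on $p$ edges issuing from a root. Let $d(T)$ be the number of edges and $\lambda(T)$ the set of vertices of level $n$, the \emph{top leaves}. A vertex with no edge above it is \emph{terminal}. A tree is \emph{pruned} if all its terminal vertices are top leaves. The pruned trees are the objects of $\Epi_n$.

A morphism $\varphi$ induces a pointed map $\varphi^*\colon\lambda(S)_+\to\lambda(T)_+$. For $n=0$ this is the identity. For $n\geq1$ its restriction to $\lambda(S_j)$ is $\varphi_j^*$ if $\varphi(0)<j\leq\varphi(p)$, and is constant with value $+$ otherwise. We obtain a covariant functor
\[ b_n(T)=k[\lambda(T)],\qquad b_n(\varphi)(h)=\sum_{\varphi^*h'=h}h'. \]

Every terminal vertex $v$ other than the root determines a \emph{degeneracy} $\sigma_v\colon T\to T\setminus v$. If $v$ is the $i$-th vertex of level one, then $\sigma_v$ is given by the surjection $[p]\to[p-1]$ that identifies $i-1$ with $i$. Otherwise it is induced by the degeneracy of the $T_i$ containing $v$. The map $\sigma_v^*$ is the inclusion. For a $\Theta_n$-module $F$ put
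\[ \bar F(T)=\mathrm{coker}\Bigl(\bigoplus_vF(T\setminus v)\to F(T)\Bigr). \]
Thus $\bar F(T)=\Pi_T\otimes_{\Theta_n}F$, where $\Pi_T$ is the quotient of $k[\Theta_n(T,-)]$ by the \emph{degenerate} morphisms, those that factor through some $\sigma_v$.

For strict $(n-1)$-categories $\X_1,\dots,\X_p$ let $[p](\X_1,\dots,\X_p)$ be the $n$-category with objects $0,\dots,p$ whose hom-category from $i$ to $j$ is $\X_{i+1}\times\dots\times\X_j$ if $i\leq j$, and empty otherwise. In this way $\Theta_n$ is a full subcategory of strict $n$-categories \cite[section 3]{Be}. A functor $T\to\X$ consists of objects $x_0,\dots,x_p$ and functors $T_i\to\X(x_{i-1},x_i)$.

We define inductively a lax symmetric monoidal functor $W$ from strict $n$-categories to complexes, with a monoidal augmentation to $k$. For a set $\X$ let $W(\X)=k[\X]$. For $n\geq1$ let $W(\X)$ be the normalized total complex of the simplicial complex
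\begin{equation}\label{eq:nerve}
[p]\longmapsto\bigoplus_{x_0,\dots,x_p}W(\X(x_0,x_1))\otimes\dots\otimes W(\X(x_{p-1},x_p)).
\end{equation}
Inner faces compose, outer faces apply the augmentation, and degeneracies insert identities. The product $W(\X)\otimes W(\mathcal Y)\to W(\X\times\mathcal Y)$ is the Eilenberg--Mac Lane shuffle map \cite{EM} followed by the products for the hom-categories. The augmentation sends every object to $1$.

\begin{lem}\label{lem:W}
\begin{enumerate}
\item[(a)] The non-degenerate functors $T\to\X$ with $d(T)=r$ form a basis of $W_r(\X)$. On $\Theta_n$ we have $W_r=\bigoplus_{d(T)=r}\Pi_T$.
\item[(b)] Each $\Pi_T$ is projective.
\item[(c)] The product of $W$ is a quasi-isomorphism.
\item[(d)] For $\X=[m](\X_1,\dots,\X_m)$, the subcomplex $k[\{0,\dots,m\}]\oplus\bigoplus_i\Sigma W(\X_i)$ of chains with $x_p-x_0\leq1$ includes into $W(\X)$ by a quasi-isomorphism.
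\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $n$. A basis of \eqref{eq:nerve} is given by the tuples of non-degenerate functors $u_i\colon T_i\to\X(x_{i-1},x_i)$. Normalization removes the tuples in which some $T_i$ is a single vertex and $u_i$ is an identity. This gives (a). Normalized chains are a natural direct summand of unnormalized chains. Hence $W_r$ is a natural summand of $\bigoplus_{d(T)=r}k[\Hom(T,-)]$, which gives (b). Claim (c) follows from the Eilenberg--Zilber theorem and induction, since all complexes are free and non-negatively graded.

For (d), note that normalized chains have $x_0<\dots<x_p$, and filter by $x_p-x_0$. By (c), the part of the associated graded complex with $x_0=i<j=x_p$ is quasi-isomorphic to the tensor product of $W(\X_{i+1})\otimes\dots\otimes W(\X_j)$ with a shift of the augmented chain complex of the simplex with vertices $i+1,\dots,j-1$. This is acyclic if $j-i\geq2$.
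\end{proof}

The trees without top leaves span a subcomplex $W'(\X)$. Indeed, $W'(\X)=W(\X')$, where $\X'$ is the $(n-1)$-category obtained by discarding the $n$-cells. Let $R$ be the restriction of $\Sigma^{-n}(W/W')$ to $\Theta_n$.

\begin{defn}
The \emph{$E_n$-chain complex} of a $\Theta_n$-module $F$ is
\[ C^{E_n}(F)=R\otimes_{\Theta_n}F=\bigoplus_{\lambda(T)\neq\varnothing}\Sigma^{d(T)-n}\bar F(T), \]
with the total differential. Its homology is denoted by $H^{E_n}_*(F)$.
\end{defn}

\begin{thm}\label{thm:functor}
The complex $R$ is a projective resolution of $b_n$. Hence $H_*^{E_n}(F)\cong\Tor_*^{\Theta_n}(b_n,F)$ for every $\Theta_n$-module $F$.
\end{thm}
\begin{proof}
The terms of $R$ are projective by lemma \ref{lem:W}. Let $S=[m](S_1,\dots,S_m)$. Apply lemma \ref{lem:W}(d) to $S$ and, if $n\geq2$, to $S'=[m](S_1',\dots,S_m')$. With the convention $R=k$ on $\Theta_0$ we obtain a quasi-isomorphism $\bigoplus_iR(S_i)\to R(S)$, which is an isomorphism if $m=1$. Let $D$ be the linear tree with $n$ edges. By induction, $R(D)=k\cdot\id$, and the homology of $R(S)$ is concentrated in degree zero. It has as a basis the inclusions $\iota_h\colon D\to S$ of the paths to the top leaves $h$.

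Define $\varepsilon\colon R_0=\Pi_D\to b_n$ by sending $u\colon D\to S$ to the image of the leaf of $D$ under $b_n(u)$. This is natural, and $\varepsilon(\iota_h)=h$. It remains to see that $\varepsilon$ kills boundaries. The composite of degeneracies $S\to D$ that collapses everything off the path to $h$ induces on $b_n$ the projection to the coefficient of $h$. By naturality it is therefore enough to consider $S=D$, where $R_1(D)=0$.
\end{proof}

\subsection{Relationship to iterated bar complexes}\label{sub:rel}
For a covariant functor $F$ on $\Epi_n$ put $F^+(T)=\bigoplus_{\varnothing\neq J\subset\lambda(T)}F(T_J)$, where $T_J$ is the pruned subtree spanned by $J$. Let $\varphi\colon T\to S$ and $J\subset\lambda(S)$. If $+\notin\varphi^*J$, then $\varphi$ induces a morphism $S_J\to T_{\varphi^*J}$ in $\Epi_n$ and acts on the summand $F(S_J)$ through it. Otherwise it acts by zero. The normalization of $F^+$ at $T$ is $F(T)$ if $T$ is pruned, and zero if not. The outer faces in \eqref{eq:nerve} act trivially on it, and the inner faces give the shuffles of \cite{LR}. So $C^{E_n}(F^+)$ is the complex of Livernet and Richter, up to the choice of signs in the bar construction.

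Similarly, if $A=k\oplus\bar A$ is commutative and $M$ is a symmetric module, then the maps $\varphi^*$ make $T\mapsto M\otimes A^{\otimes\lambda(T)}$ a $\Theta_n$-module. Its $E_n$-chain complex is the twisted bar complex of \cite{FZ}, the twist coming from the outer faces.

\section{Walls and trees}\label{sec:walls}

\begin{defn}
The only \emph{wall system} in dimension $0$ is the empty subset of $\R^0$. A wall system in dimension $n$ is a compact subset of $[0,1]^n$ of the form
\[ K=(K_0\cup\dots\cup K_p)\times[0,1]^{n-1}\ \cup\ \bigcup_{i=1}^pG_i\times K^i. \]
Here $p\geq0$, the \emph{walls} $K_0<\dots<K_p$ are disjoint closed intervals in $(0,1)$, possibly points, the \emph{gap} $G_i$ is the open interval between $K_{i-1}$ and $K_i$, and each $K^i$ is a wall system in dimension $n-1$. Let $Q$ be the poset of wall systems in dimension $n$, ordered by inclusion, and put $qK=[p](qK^1,\dots,qK^p)\in\Theta_n$.
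\end{defn}

No $K^i$ is the whole cube, so the set $K$ determines these data. Moreover, $K\subset K'$ holds if and only if each $K_i$ lies in some $K'_{\varphi(i)}$ and $K^i\subset K'^j$ whenever $\varphi(i-1)<j\leq\varphi(i)$. The last inequalities say that $G'_j\subset G_i$. Hence $q\colon Q\to\Theta_n$ is a functor.

Every top leaf $h$ of $qK$ has a \emph{chamber}, an open box in $(0,1)^n$. In dimension $0$ the chamber is $\R^0$. If $h\in\lambda(qK^i)$, it is the product of $G_i$ with the chamber of $h$ in $K^i$. The set $\R^n\setminus K$ is the disjoint union of the chambers and an open \emph{outer region} $O(K)$. Induction on $n$ shows the following.
\begin{equation}\label{eq:chambers}
\parbox{0.85\textwidth}{If $K\subset K'$ lies over $\varphi$, then $O(K')\subset O(K)$. The chamber of $h'$ lies in the chamber of $\varphi^*h'$, or in $O(K)$ if $\varphi^*h'=+$.}
\end{equation}

Let $Q_T$ be the fibre of $q$ over $T$. Its morphisms are the inclusions that lie over $\id_T$.

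\begin{lem}\label{lem:lifts}
The poset $Q_T$ is contractible. For every $K\in Q$ and $\varphi\colon qK\to T$, the subposet of those $K'\in Q_T$ that contain $K$ by an inclusion over $\varphi$ is contractible as well.
\end{lem}
\begin{proof}
Each of these posets is a product. One factor records the walls and is a poset of the same kind for $n=1$. There is one further factor for each gap, and it is a poset of one of the two kinds in dimension $n-1$. So we may assume $n=1$ and $T=[m]$.

Given finitely many elements of $Q_{[m]}$, choose $0<e_0<\dots<e_m$ to the left of all their walls. Replace $K_0$ by $[e_0,\max K_0]$ and then by $\{e_0\}$. Next replace $K_1$ by $[e_1,\max K_1]$ and then by $\{e_1\}$, and so on. This is a zigzag of comparable order-preserving maps from the inclusion of the finite subposet to a constant map. Hence $Q_{[m]}$ is contractible.

In the second poset replace $K'_j$, for $j$ in the image of $\varphi$, by the convex hull of the $K_i$ with $\varphi(i)=j$. This is an order-preserving retraction below the identity. Its image is a product of posets of the first kind, one for each complementary interval that has to contain further walls.
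\end{proof}

For a contravariant functor $F$ from $Q$ to complexes define a $\Theta_n$-module by
\[ (q_!F)(T)=\B(k[\Theta_n(T,q-)],Q,F). \]

\begin{prop}\label{prop:kan}
If $F$ takes the morphisms of all fibres $Q_T$ to quasi-isomorphisms, then the map $F(K)\to(q_!F)(qK)$, $x\mapsto\id\otimes x$, is a quasi-isomorphism for every $K$.
\end{prop}
\begin{proof}
We use two standard facts \cite[4.1.1.8, 4.1.3.1, 4.4.4.10]{HTT}. First, restriction along a functor whose under-categories are contractible preserves homotopy colimits of covariant diagrams and homotopy limits of contravariant ones. Second, a diagram of quasi-isomorphisms on a contractible category has each of its values as homotopy limit and as homotopy colimit. By lemma \ref{lem:lifts}, the first fact applies to the inclusion of $Q_T$ into the comma category $q/T$, and the second to $Q_T$.

Let $F'(T)$ be the homotopy limit of $F$ over $q/T$. This is a $\Theta_n$-module, and evaluation at $(K,\id)$ is a quasi-isomorphism $F'(qK)\to F(K)$. So the natural maps $F'(qK)\to\mathrm{holim}_{Q/K}F\leftarrow F(K)$ are quasi-isomorphisms, and we may assume that $F=q^*F'$.

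In that case our map is a section of the augmentation $q_!q^*F'\to F'$, and we show that the latter is a quasi-isomorphism. Replacing $F'$ by its bar resolution reduces us to $F'=k[\Theta_n(-,S)]$. Then $(q_!q^*F')(T)$ is the homotopy colimit over $q/S$ of the functor $k[\Theta_n(T,q-)]$. On $Q_S$ this functor is constant with value $k[\Theta_n(T,S)]=F'(T)$, and the claim follows.
\end{proof}

We write $\Conf_I(X)$ for the space of injections of a finite set $I$ into $X$.

\begin{lem}\label{lem:outer}
The inclusion $\Conf_I(\R^n\setminus[0,1]^n)\subset\Conf_I(O(K))$ is a homotopy equivalence.
\end{lem}
\begin{proof}
Define compact sets by $Z^0(K)=[0,1]^n$ and
\[ Z^j(K)=(K_0\cup\dots\cup K_p)\times[0,1]^{n-1}\cup\bigcup_iG_i\times Z^{j-1}(K^i),\qquad 1\leq j\leq n. \]
They decrease with $j$, and $O(K)=\R^n\setminus Z^n$. By induction, a line parallel to the $j$-th basis vector $e_j$ either misses $Z^{j-1}$, or meets $Z^{j-1}$ in $[0,1]$ and $Z^j$ in a non-empty closed interval. The sets $(Z^j\pm\R_{\geq0}e_j)\setminus Z^j$ are therefore disjoint and closed in $\R^n\setminus Z^j$. Choose a smooth function $\rho\colon\R^n\setminus Z^j\to[-1,1]$ with values $\pm1$ on them.

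On lines that meet $Z^j$, the flow of $\rho e_j$ is translation away from $Z^j$. So the flow exists for all positive times and consists of injections. It preserves $\R^n\setminus Z^{j-1}$, and at time one it has moved all of $\R^n\setminus Z^j$ into this subset. Thus $\Conf_I(\R^n\setminus Z^{j-1})\subset\Conf_I(\R^n\setminus Z^j)$ is a homotopy equivalence for each $j$.
\end{proof}

\begin{lem}\label{lem:directed}
For a finite set $x\subset\R^n$, the poset $Q(x)$ of wall systems disjoint from $x$ is directed. Sending a top leaf to the sum of the points in its chamber gives an isomorphism
\[ \colim_{K\in Q(x)}b_n(qK)\cong k[x\cap(0,1)^n]. \]
\end{lem}
\begin{proof}
The map is well defined by \eqref{eq:chambers}. We may assume $x\subset[0,1]^n$. Let $C$ be the set of those first coordinates of points of $x$ that lie in $(0,1)$, and let $x_c\subset\R^{n-1}$ be the slice of $x$ over $c\in C$. For small $\epsilon>0$ define $K^\epsilon(x)\in Q(x)$ recursively. Its walls are the components of $[\epsilon,1-\epsilon]\setminus\bigcup_{c\in C}(c-\epsilon,c+\epsilon)$, and the gap around $c$ carries $K^\epsilon(x_c)$.

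Let $K\in Q(x)$. The walls of $K$ are compact and miss $C$. If $c\in G_i$, then $K^i$ misses $x_c$. By induction $K\subset K^\epsilon(x)$ for all sufficiently small $\epsilon$. So $Q(x)$ is directed and the $K^\epsilon(x)$ are cofinal. The chambers of $K^\epsilon(x)$ are the cubes of radius $\epsilon$ around the points of $x\cap(0,1)^n$, which proves the second claim.
\end{proof}

\section{Tor interpretation of $E_n$-homology with coefficients}\label{sec:main}

Let $\mathcal C_n$ be the little $n$-cubes operad, with $\mathcal C_n(\varnothing)$ a point, and let $E=C_*(\mathcal C_n)$ be its operad of normalized singular chains. An $E_n$-algebra is an $E$-algebra. A non-unital algebra $\bar A$, that is, an algebra over the part $\bar E$ of positive arity, is included as $k\oplus\bar A$. This changes neither the enveloping algebra $U$ nor the module $\Omega^1$ of K\"ahler differentials.

Every algebra $A$ has a functorial replacement $A'\to A$ by a \emph{cell algebra}. This is a free algebra on a free graded module $Y=\bigcup_iY_i$, filtered by subsets of a basis, with $Y_0=0$ and $\partial Y_i\subset E(Y_{i-1})$. For a right $U(A)$-module $M$ and a left $U(A)$-module $N$ one defines \cite[chapter 13]{F1}
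\[ H^{E_n}_*(A;M)=H_*\bigl(M\otimes_{U(A')}\Omega^1(A')\bigr),\qquad H_{E_n}^*(A;N)=H^*\Hom_{U(A')}(\Omega^1(A'),N). \]

\begin{thm}\label{thm:main}
For every $E_n$-algebra $A$ and all modules $M$, $N$ as above there are a $\Theta_n$-module $\LL(A;M)$ and a covariant functor $\LL^c(A;N)$ on $\Theta_n$, natural in these data, with the following properties.
\begin{enumerate}
\item[(a)] There are quasi-isomorphisms $\LL(A;M)(T)\simeq M\otimes A^{\otimes\lambda(T)}$ and $\LL^c(A;N)(T)\simeq\Hom(A^{\otimes\lambda(T)},N)$, where $A$ is replaced by $A'$ if it is not cofibrant as a complex. Up to homotopy, a morphism $\varphi$ multiplies the factors in each fibre of $\varphi^*$, those over $+$ acting on the module.
\item[(b)] There are natural isomorphisms
\[ H^{E_n}_*(A;M)\cong H_*^{E_n}(\LL(A;M))\cong\Tor^{\Theta_n}_*(b_n,\LL(A;M)),\qquad H_{E_n}^*(A;N)\cong\Ext_{\Theta_n}^*(b_n,\LL^c(A;N)). \]
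\end{enumerate}
\end{thm}

We construct the functors universally. By a \emph{bimodule} we mean an infinitesimal bimodule over $E$: a right $E$-module $P$ with a compatible left action $E(*\sqcup J)\otimes P(I)\to P(J\sqcup I)$. Then $P(A)=P\circ_EA$ is a left $U(A)$-module. We need three examples; compare \cite[chapter 10]{F1}.
\begin{itemize}
\item The bimodule $E[1](I)=E(*\sqcup I)$ gives $E[1](A)=U(A)$.
\item The bimodule $\Omega(I)=\bigoplus_{a\in I}E(I)\,da$ has the right action in which composition at $a$ replaces $da$ by the sum of the $da'$ over the new inputs $a'$. It gives $\Omega(A)=\Omega^1(A)$.
\item The free bimodule on a cycle of degree zero and arity $H$ is
\[ \Phi_H(I)=\bigoplus_{f\colon I\to H_+}E(*\sqcup f^{-1}(+))\otimes\bigotimes_{h\in H}E(f^{-1}(h)). \]
It gives $\Phi_H(A)=U(A)\otimes A^{\otimes H}$.
\end{itemize}
We also use the following invariance property \cite[chapter 15]{F1}.
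\begin{equation}\label{eq:inv}
\parbox{0.85\textwidth}{For a cell algebra $A$, the functor $P\mapsto P(A)$ preserves quasi-isomorphisms between bimodules whose components $P(r)$ are non-negatively graded complexes of free $k[\Sigma_r]$-modules.}
\end{equation}
Indeed, $P(A)=\bigoplus_rP(r)\otimes_{\Sigma_r}Y^{\otimes r}$ has a well-ordered filtration on whose quotients only the differential of $P$ remains. The same filtration shows that $A$ is a cofibrant complex. The module $\Omega^1(A)=(U(A)\otimes Y,\partial)$ is cofibrant over $U(A)$.

\begin{defn}
For a compact set $K\subset[0,1]^n$ let $X_K(I)$ be the space of families $(c_*,(c_a)_{a\in I})$, where $c_*\subset\R^n$ is a closed box containing $[0,1]^n$ and the $c_a$ are disjoint open boxes in $c_*\setminus K$. The operad $\mathcal C_n$ acts from the right by inserting little cubes into the $c_a$. An element of $\mathcal C_n(*\sqcup J)$ acts from the left: it enlarges $c_*$ to the box in which $c_*$ sits as the cube labelled $*$, and it adds the boxes labelled by $J$.

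The bimodules $P_K=C_*(X_K)$ form a contravariant functor $P$ on $Q$. The \emph{universal Loday functor} is $\bL=q_!P$.
\end{defn}

\begin{proof}[Proof of theorem \ref{thm:main}]
We may assume that $A$ is a cell algebra. Put $U=U(A)$. Choose a functorial cofibrant resolution $\tilde M\to M$ and a functorial K-injective resolution $N\to\tilde N$ over $U$, and define
\[ \LL(A;M)(T)=\tilde M\otimes_U\bL(T)(A),\qquad\LL^c(A;N)(T)=\Hom_U(\bL(T)(A),\tilde N). \]
Proposition \ref{prop:free} below provides quasi-isomorphisms $\Phi_{\lambda(T)}\to\bL(T)$ and describes the action of morphisms. Together with \eqref{eq:inv} this gives (a).

By the Yoneda lemma $C^{E_n}(\bL)=\B(q^*R,Q,P)$. Theorem \ref{thm:functor} and proposition \ref{prop:omega} below yield quasi-isomorphisms of bimodules
\begin{equation}\label{eq:universal}
C^{E_n}(\bL)\longrightarrow\B(q^*b_n,Q,P)\longrightarrow\Omega.
\end{equation}
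By \eqref{eq:inv}, the map $R\otimes_{\Theta_n}\bL(-)(A)\to\Omega^1(A)$ is a quasi-isomorphism of $U$-modules. Apply $\tilde M\otimes_U-$ and $\Hom_U(-,\tilde N)$. On the left we obtain $R\otimes_{\Theta_n}\LL(A;M)$ and $\Hom_{\Theta_n}(R,\LL^c(A;N))$, which compute Tor and Ext by theorem \ref{thm:functor}. On the right we obtain $E_n$-homology and $E_n$-cohomology, because $\Omega^1(A)$ is cofibrant.
\end{proof}

It remains to prove the two propositions. For any compact $K\subset[0,1]^n$, taking the centres of the $c_a$ is a homotopy equivalence
\begin{equation}\label{eq:centres}
X_K(I)\longrightarrow\Conf_I(\R^n\setminus K).
\end{equation}
To see this, choose a continuous section using a large box $c_*$ and small cubes $c_a$. The fibres are closed under enlarging $c_*$ and shrinking the side lengths of the $c_a$. So any point of a fibre is joined to the section by two linear paths. They pass through the configuration that has the smallest box containing both outer boxes, and the coordinatewise minimum of the side lengths.

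For $K\in Q_T$, the box $[0,1]^n$ together with the chambers is a point $\xi_K\in X_K(\lambda(T))$.

\begin{prop}\label{prop:free}
The map $\Phi_{\lambda(T)}\to P_K$ determined by $\xi_K$ and the map $P_K\to\bL(T)$ are quasi-isomorphisms. Up to homotopy their composite does not depend on $K$. For $\varphi\colon T\to S$, the map $\bL(\varphi)$ takes the class of the generator of $\Phi_{\lambda(S)}$ to the class of a product of points of $\mathcal C_n$ in the summand $f=\varphi^*$ of $\Phi_{\lambda(T)}(\lambda(S))$.
\end{prop}
\begin{proof}
We have a decomposition
\begin{equation}\label{eq:split}
\Conf_I(\R^n\setminus K)=\coprod_{f\colon I\to\lambda(T)_+}\Conf_{f^{-1}(+)}(O(K))\times\prod_{h\in\lambda(T)}\Conf_{f^{-1}(h)}(\text{chamber of }h).
\end{equation}
Note that $\mathcal C_n(*\sqcup J)\cong X_{[0,1]^n}(J)$. Up to the Eilenberg--Zilber map and the passage to centres, $\Phi_{\lambda(T)}(I)\to P_K(I)$ is therefore induced by the inclusion of the subspace of \eqref{eq:split} in which $O(K)$ is replaced by $\R^n\setminus[0,1]^n$. This is a homotopy equivalence by lemma \ref{lem:outer}.

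Now let $K\subset K'$ be a morphism of $Q_T$. By \eqref{eq:chambers} it respects the decompositions \eqref{eq:split}. It induces homotopy equivalences on the first factors by lemma \ref{lem:outer}, and on the others because chambers are boxes. So $P_{K'}\to P_K$ is a quasi-isomorphism, and proposition \ref{prop:kan} shows that $P_K\to\bL(T)$ is one too. Moreover $\xi_{K'}$ and $\xi_K$ lie in the same path component of $X_K(\lambda(T))$. Since $Q_T$ is connected, the class of the generator is independent of $K$.

Finally, lift $\varphi$ to an inclusion $K\subset K'$ by lemma \ref{lem:lifts}. In homology $\bL(\varphi)$ is the map $P_{K'}\to P_K$. By \eqref{eq:chambers}, this sends $\xi_{K'}$ to a point in the part of \eqref{eq:split} indexed by $\varphi^*$.
\end{proof}

For a singular simplex $\sigma$ of $X_K(I)$, let $\bar\sigma$ be the simplex of $\mathcal C_n(I)$ obtained by rescaling $c_*$ to the unit cube. For $h\in\lambda(qK)$ put
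\[ \varepsilon(h\otimes\sigma)=\sum_a\bar\sigma\,da\in\Omega(I), \]
where the sum runs over those $a$ whose box lies in the chamber of $h$. By \eqref{eq:chambers} this defines a chain map $\varepsilon\colon\B(q^*b_n,Q,P)\to\Omega$ that vanishes in positive bar degrees. It is a map of bimodules: boxes added by the left action lie in no chamber, and boxes inserted into $c_a$ lie in the same region as $c_a$.

\begin{prop}\label{prop:omega}
The map $\varepsilon$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Fix $I$. Put $V=\Conf_I(\R^n)$, and consider its open subsets $V_K=\Conf_I(\R^n\setminus K)$ and $V_a=\{x\mid x_a\in(0,1)^n\}$. The inclusion $V_a\subset V$ is a homotopy equivalence, as one sees by translating configurations. The map $\varepsilon$ factors through $\bigoplus_aC_*(X_\varnothing(I))$. This complex maps by quasi-isomorphisms to $\Omega(I)$, by rescaling, and to $\bigoplus_aC_*(V)$, by \eqref{eq:centres}. So it suffices to show that the analogous map
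\begin{equation}\label{eq:local}
\B(q^*b_n,Q,C_*(V_\bullet))\longrightarrow\bigoplus_{a\in I}C_*(V_a)
\end{equation}
is a quasi-isomorphism. Here we may use unnormalized chains.

For a non-empty connected subset $\Lambda\subset V$ let $Q(\Lambda)=\{K\mid\Lambda\subset V_K\}$. Let $(\mathcal K(\Lambda),\delta)$ be the cone of the map
\[ \B(q^*b_n,Q(\Lambda),k)\longrightarrow k[\{a\mid\Lambda\subset V_a\}] \]
that sends a top leaf to the sum of the labels in its chamber. If $\Lambda'\subset\Lambda$, then $\mathcal K(\Lambda)$ is a subcomplex of $\mathcal K(\Lambda')$. The cone of \eqref{eq:local} is $\bigoplus_\sigma\mathcal K(\mathrm{im}\,\sigma)\otimes\sigma$, summed over the singular simplices of $V$. Since directed colimits are exact, lemma \ref{lem:directed} says that $\mathcal K(\{x\})$ is acyclic for every $x\in V$. Each element of $\mathcal K(\{x\})$ is a finite sum, so it belongs to $\mathcal K(\Lambda)$ for some ball $\Lambda$ around $x$.

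Let $z$ be a cycle in the cone of \eqref{eq:local}, and let $\sum w_\sigma\otimes\sigma$ be its component of highest singular dimension. Then $\delta w_\sigma=0$. Hence every point of $\mathrm{im}\,\sigma$ has a neighbourhood $\Lambda$ such that $w_\sigma$ is a boundary in $\mathcal K(\Lambda)$. Barycentric subdivision and its standard homotopy to the identity do not enlarge the images of simplices, so they act on the cone. By Lebesgue's lemma we may subdivide until each coefficient of highest dimension is a boundary in the complex $\mathcal K(\mathrm{im}\,\sigma)$ of its own simplex. Subtracting a boundary then removes this component without creating one of higher dimension. By descending induction, $z$ is a boundary.
\end{proof}

\section{Pruned trees}\label{sec:pruned}

In this section algebras are non-unital and bimodules are taken over $\bar E$. Property \eqref{eq:inv} holds for the same reason as before. The free bimodule on a generator of arity $H$ is now the part $\bar\Phi_H\subset\Phi_H$ indexed by those $f$ whose image contains $H$. It satisfies $\bar\Phi_H(\bar A)=U(\bar A)\otimes\bar A^{\otimes H}$. Recall that $B^n(\bar A)=\bigoplus_t\Sigma^{d(t)}\bar A^{\otimes\lambda(t)}$ as a graded module, where $t$ runs over the pruned trees.

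\begin{thm}\label{thm:bar}
Let $\bar A$ be any non-unital $E_n$-algebra that is cofibrant as a complex. There is a natural twisting differential $\partial$ on $U(\bar A)\otimes\Sigma^{-n}B^n(\bar A)$, linear over $U(\bar A)$ and strictly lowering the number of edges, such that for all modules $M$ and $N$
\[ H_*^{E_n}(\bar A;M)\cong H_*\bigl(M\otimes\Sigma^{-n}B^n(\bar A),\partial\bigr),\qquad H^*_{E_n}(\bar A;N)\cong H^*\bigl(\Hom(\Sigma^{-n}B^n(\bar A),N),\partial\bigr). \]
\end{thm}
\begin{proof}
Filter $C=C^{E_n}(\bL)$ by the subcomplexes $C_{\leq d}$ of trees with at most $d$ edges. The quotients are sums of shifts of the $\bar\bL(T)$. Since $\Pi_T$ is projective, normalization commutes with homology.

Fix $K\in Q_T$, and lift a degeneracy $\sigma_v$ to an inclusion $K\subset K'$. By \eqref{eq:chambers} and lemma \ref{lem:outer}, $\sigma_v$ maps $H_*\bL(T\setminus v)$ isomorphically onto the summands of \eqref{eq:split} for which $f$ misses $v$. If $v$ is not a top leaf, these are all the summands. So $\bar\bL(T)$ is acyclic unless $T$ is pruned. For pruned $t$, the map $\bar\Phi_{\lambda(t)}\to\bar\bL(t)$ is a quasi-isomorphism.

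We now construct a bimodule $\bB=(\bigoplus_t\Sigma^{d(t)-n}\bar\Phi_{\lambda(t)},\partial)$, with generators $e_t$, and a filtered quasi-isomorphism $\psi\colon\bB\to C$. Suppose that $\psi\colon\bB_{<d}\to C_{<d}$ has been built, and let $d(t)=d$. Lift the image of $e_t$ in $C_{\leq d}/C_{<d}$ to $c_t\in C_{\leq d}$. The boundary $\partial c_t$ is a cycle of $C_{<d}$. Hence there are a cycle $z_t\in\bB_{<d}$ and a chain $w_t\in C_{<d}$, both of arity $\lambda(t)$, with $\psi(z_t)=\partial c_t-\partial w_t$. Put $\partial e_t=z_t$ and $\psi(e_t)=c_t-w_t$. By the five lemma $\psi$ is a quasi-isomorphism on $\bB_{\leq d}$.

By \eqref{eq:universal} we get a quasi-isomorphism $\bB\to\Omega$. Let $\bar A'\to\bar A$ be a cell replacement. By \eqref{eq:inv}, $\bB(\bar A')\to\Omega^1(\bar A')$ is a quasi-isomorphism of cofibrant $U(\bar A')$-modules. The filtration by $d(t)$ shows that $U(\bar A)\otimes_{U(\bar A')}\bB(\bar A')\to\bB(\bar A)$ is a quasi-isomorphism of cofibrant $U(\bar A)$-modules. Both maps are therefore homotopy equivalences, and $\bB(\bar A)$ is the required complex.
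\end{proof}

\begin{rem}
Let $n\geq2$. The part of $\partial$ that removes one edge has coefficients of degree zero in $E$. Modulo boundaries in $E$ it is the differential of $C^{E_n}(H_0\bL)$. All other parts have coefficients of positive degree, and these act trivially on commutative algebras and symmetric modules. In that case we recover the complex of \cite{FZ}, as in \ref{sub:rel}. We do not give a closed formula for the higher parts.
\end{rem}

In view of theorem \ref{thm:bar} one might expect theorem \ref{thm:main} to hold over the category $\Epi_n^+$ of \cite[section 4]{Z}. We show that it does not. We need the following properties of this category, for $n\geq2$, all of which can be read off from its definition.

The objects are the pruned trees. A morphism $t\to s$ is determined by a pointed surjection $\lambda(t)_+\to\lambda(s)_+$, and we say that it \emph{deletes} the leaves sent to $+$. The morphisms that delete nothing form $\Epi_n$. Every tree maps to the tree $\pt$ with one leaf by keeping any single leaf, or by merging all leaves. Write $t|z$ and $z|t$ for $t$ with a new linear branch, ending in the leaf $z$, attached at the root on the right or on the left. Deleting $z$ is a morphism to $t$, and a morphism $t\to s$ induces a morphism $t|z\to s|z$.

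Ziegenhagen's contravariant functor $b$ is $t\mapsto k[\lambda(t)]$, where a leaf is sent to the sum of its preimages.

\begin{defn}
A \emph{Loday diagram} on $\Epi_n^+$ is a covariant functor $\bG$ to bimodules, together with quasi-isomorphisms $\bar\Phi_{\lambda(t)}\to\bG(t)$, such that the following holds. Each morphism $t\to s$ takes the class of the generator to the basis element of $H_0\bG(s)(\lambda(t))$ indexed by its map of leaves.
\end{defn}

This is the analogue of proposition \ref{prop:free}. The analogue of \eqref{eq:universal} fails.

\begin{thm}\label{thm:nogo}
Let $n\geq2$ and $k\neq0$. There is no Loday diagram $\bG$ on $\Epi_n^+$ for which $b\otimes^{\mathbb L}_{\Epi_n^+}\bG$ is connected to $\Omega$ by quasi-isomorphisms of bimodules.
\end{thm}
\begin{proof}
The homology of $\mathcal C_n(r)$ is free and lies in degrees divisible by $n-1$, and $H_{n-1}$ has rank $\binom r2$ \cite{Co}. So $H_*\bG(t)$ is a free $H_*\bar E$-bimodule. Let
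\[ w\colon H_*\bG(t)\to H_*E[1] \]
be the bimodule map that sends the generator to the class of a point. It is natural in $t$, the target being constant. Let
\[ u\colon H_{n-1}\bG(\pt)(I)\to H_{n-1}E(I) \]
be the projection to the summand with $f^{-1}(+)=\varnothing$.

The module $\mathcal N=H_{n-1}\bG(\pt)(x,y)$ is the sum of $H_{n-1}E(x,y)$, $H_{n-1}E(*,x)$ and $H_{n-1}E(*,y)$. The map $w$ is injective on $\mathcal N$. Indeed, composing it with the three maps that forget one cube of $E(*,x,y)$ gives a triangular matrix with units on the diagonal.

Let $\mathcal O(I)$ be the poset of pruned trees with leaves labelled bijectively by $I$, with the morphisms of $\Epi_n$ that preserve labels. Its nerve is equivalent to $\Conf_I(\R^n)$ \cite{AH}. In particular $\mathcal S=\mathcal O(x,y)$ is a sphere, with fundamental class $\zeta$ in degree $n-1$.

For $t\in\mathcal O(I)$, the homology of $\bG(t)(I)$ is concentrated in degree zero and has the bijections $I\to\lambda(t)$ as a basis. So the labellings define a map $e\colon k\to\bG(-)(I)$ in the derived category of $\mathcal O(I)$-diagrams. Consequently any cocone from $\mathcal O(I)$ to a tree $s$ induces a map $C_*(\mathcal O(I))\to\bG(s)(I)$. For $\varnothing\neq S\subset\{x,y\}$ let $\chi_S$ be the cocone from $\mathcal S$ to $\pt$ that keeps the leaves in $S$, and let $\theta_S\in\mathcal N$ be the resulting image of $\zeta$.

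\smallskip
\emph{Step 1: it suffices to show that $u(\theta_S)=0$ for all three $S$.}
Let $j\colon\mathcal S\to\Epi_n^+$ forget the labels, and let $j_!$ be derived left Kan extension. The comma category $j/s$ is empty if $s$ has more than two leaves. If $s$ has two leaves, it has two components, each with a terminal object. For $s=\pt$ it consists of three copies of $\mathcal S$. So $e$ induces a map $j_!k\to\bG(-)(x,y)$ that is a quasi-isomorphism away from $\pt$. The only morphism out of $\pt$ is the identity. Hence $\bG(-)(x,y)$ is the homotopy pushout of
\[ \bG(\pt)(x,y)\longleftarrow C_*(\mathcal S)^{\oplus3}\longrightarrow j_!k, \]
where the first two terms are concentrated at $\pt$.

Applying $b\otimes^{\mathbb L}-$ leaves these two terms unchanged. It turns the third into $C_*(\mathcal S)\otimes k[\{x,y\}]$, and the three copies of $C_*(\mathcal S)$ map to it by $x$, $y$ and $x+y$. So $(b\otimes^{\mathbb L}\bG)(x,y)$ is the cone of the map $C_*(\mathcal S)\to\bG(\pt)(x,y)$ induced by $\chi_x+\chi_y-\chi_{xy}$. This map is injective on $H_0$, and therefore
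\[ H_{n-1}(b\otimes^{\mathbb L}\bG)(x,y)=\mathcal N/(\theta_x+\theta_y-\theta_{xy}). \]
Suppose that all $u(\theta_S)$ vanish. Then $u$ is a non-zero map on this quotient. In arity one we have $(b\otimes^{\mathbb L}\bG)(x)\simeq\bG(\pt)(x)$, so $u$ kills all classes obtained from arity one by the left action. But such classes span $H_*\Omega(x,y)$. Thus the two bimodules are not equivalent.

\smallskip
\emph{Step 2: a comparison formula.}
Let $J$ have three elements. Let $\iota\colon\mathcal S\to\mathcal O(J)$ be order-preserving, and suppose there are morphisms $\iota(t)\to t$ in $\Epi_n^+$ that all induce the same map $r\colon J\to\{x,y\}_+$. Multiplication with a point of $\mathcal C_n(2)$, from the left or from the right according to $r$, gives a natural map $r^*\colon\bG(t)(x,y)\to\bG(t)(J)$. The two maps of $\mathcal S$-diagrams
\[ k\xrightarrow{e}\bG(\iota t)(J)\to\bG(t)(J),\qquad k\xrightarrow{e}\bG(t)(x,y)\xrightarrow{r^*}\bG(t)(J) \]
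agree on $H_0$. Their difference therefore lifts to the truncation $\tau_{\geq n-1}\bG(t)(J)$. On $\zeta$ the lift yields a class $\eta\in\colim_{t\in\mathcal S}H_{n-1}\bG(t)(J)$. Let $\theta^\iota_S\in H_{n-1}\bG(\pt)(J)$ be the image of $\zeta$ for the cocone $\iota(t)\to t\xrightarrow{\chi_S}\pt$. Then, with the same $\eta$ for all $S$,
\begin{equation}\label{eq:compare}
\theta_S^\iota=r^*\theta_S+\chi_S(\eta).
\end{equation}

\smallskip
\emph{Step 3: $\theta_x=\theta_y=\theta_{xy}$.}
Take $\iota(t)=t|z$, where $r$ deletes $z$. The cocone $\chi_S|z\colon t|z\to\pt|z$ sends $\zeta$ to a class in $H_{n-1}\bG(\pt|z)(J)$. Deleting the second leaf of $\pt|z$ maps this class to $\theta_S^\iota$. Deleting the first leaf maps it to the class for the cocone that keeps only $z$, which does not depend on $S$. By naturality of $w$, the class $w(\theta_S^\iota)$ is independent of $S$, and so is $w(\chi_S\eta)$. By \eqref{eq:compare}, $r^*w(\theta_S)$ is independent of $S$. The map $r^*$ is injective on $H_*E(*,x,y)$, because forgetting $z$ is a retraction. Since $w$ is injective on $\mathcal N$, the claim follows.

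\smallskip
\emph{Step 4: $u(\theta_y)=0$.}
Let $J=\{x,x',y\}$, and let $\theta\colon H_{n-1}\mathcal O(J)\to H_{n-1}\bG(\pt)(J)$ be induced by the cocone that keeps only $y$. We use three maps $\mathcal S\to\mathcal O(J)$:
\begin{itemize}
\item $\iota_1(t)=t|x'$, where $r_1$ deletes $x'$;
\item $\iota_2(t)=x|t'$, where $t'$ is $t$ with $x$ renamed $x'$, and $r_2$ deletes $x$;
\item $\iota_3(t)$ is $t$ with $x$ doubled to adjacent leaves $x,x'$ over the same vertex, and $r_3$ merges them.
\end{itemize}
The module $H_{n-1}\mathcal O(J)$ is free of rank three. The restrictions to the three pairs of labels map it onto $k^3$, as the sections $t\mapsto t|z$ show. So they map it isomorphically to $k^3$. Comparing restrictions gives $\iota_{3*}\zeta=\iota_{1*}\zeta+\iota_{2*}\zeta$.

By \eqref{eq:compare} we have $\theta(\iota_{i*}\zeta)=r_i^*\theta_y+\chi_y(\eta_i)$. The map $u$ kills the images of $\chi_y$, $r_1^*$ and $r_2^*$, since these lie in summands with $f^{-1}(+)\neq\varnothing$. It follows that $0=u(r_3^*\theta_y)=r_3^*u(\theta_y)$. Forgetting $x'$ shows that $r_3^*$ is injective on $H_*E(x,y)$. Hence $u(\theta_y)=0$, and steps 3 and 1 finish the proof.
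\end{proof}

Theorem \ref{thm:nogo} concerns the morphisms of $\Epi_n^+$. We do not decide whether some other ordinary category on the pruned trees could replace $\Theta_n$.

\end{document}
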